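\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\PI{(P_{\rm I})}
\def\p{\partial}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tPI}{\tau_{P_{\rm I}}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A short proof for the $\tau$-function of Painlev\'e I]
{A short proof of the Fourier series formula \\
for the Painlev\'e I $\tau$-function \\[+.5em]
---Topological recursion and two commutators---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaki proved that the discrete Fourier transforms of the partition function
and the wave function of topological recursion on the Weierstrass curve solve
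the first Painlev\'e equation and its isomonodromy system. We give a shorter
proof of both statements. It rests on two commutation relations and on the
fact that an elliptic function with at most one simple pole is constant.
\end{abstract}

\subjclass[2020]{Primary: 34M55. Secondary: 34M56; 14H70}
\keywords{First Painlev\'e equation; topological recursion;
Baker--Akhiezer function; quantum curve}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}

The {\em $\tau$-functions of the Painlev\'e equations} have a Fourier series
structure in their integration constants. Gamayun--Iorgov--Lisovyy
(\cite{GIL}) discovered it for Painlev\'e VI, where the Fourier coefficients
are conformal blocks. A series of the same shape was conjectured in
\cite{BLMST} for the {\em Painlev\'e I equation}
\[
\PI~:~ \hbar^2 \frac{d^2q}{dt^2} = 6q^2+t .
\]

Such series also occur in the {\em topological recursion} of Eynard--Orantin
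(\cite{EO}), under the name of non-perturbative partition functions
(\cite{BE,EM}). Iwaki (\cite{Iwa}) joined the two subjects by proving that
the non-perturbative partition function of a family of elliptic curves is a
$\tau$-function of $\PI$. See \cite{IILZ,Iwa2,IT} for later developments
built on this theorem.

His proof has two stages. The first gives a linear PDE for the wave function
and computes its monodromy. The second reconstructs an unknown linear ODE
from two solutions of the PDE, determines its singularities, and finds $\PI$
in the expansion of a Wronskian at infinity. This suggests a question:
\begin{quote}
Can the isomonodromy system be verified directly on one wave function,
without reconstructing it?
\end{quote}
We show that it can, and that $\PI$ comes out of the same verification.

To state the theorem, consider smooth elliptic curves
\begin{equation}\label{eq:curve}
y^2 = 4x^3+2tx+u(t,\nu), \qquad \nu = \frac{1}{2\pi i}\oint_A y\,dx,
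\end{equation}
with a symplectic homology basis $A,B$. Let $W_{g,n}$ and $F_g$ be their
correlators and free energies, and put
\begin{equation}\label{eq:Z-psi}
Z(t,\nu;\hbar) = \exp\sum_{g\ge0}\hbar^{2g-2}F_g, \qquad
\psi_\pm(x,t,\nu;\hbar) = \exp\sum_{g\ge0,\,n\ge1}
\frac{(\pm\hbar)^{2g-2+n}}{n!}\int_0^z\!\cdots\!\int_0^z W_{g,n},
\end{equation}
where $x=\wp(z)$. The terms $(g,n)=(0,1),(0,2)$ are regularized as in
\cite{Iwa}; see \S\ref{sec:WKB}.

\begin{mainthm}[Iwaki \cite{Iwa}]
Define the formal series
\begin{align}
\tPI &= \sum_{k\in\bZ} e^{2\pi ik\rho/\hbar}\,Z(t,\nu+k\hbar;\hbar),
\label{eq:tau}\\
\Psi_\pm &= \frac{1}{\tPI}\sum_{k\in\bZ} e^{2\pi ik\rho/\hbar}\,
Z(t,\nu+k\hbar;\hbar)\,\psi_\pm(x,t,\nu+k\hbar;\hbar),
\label{eq:Psi}
\end{align}
and set $H=\hbar^2\p_t\log\tPI$, $q=-\p_tH$, $p=\hbar\p_tq$.
\begin{itemize}
\item[(i)] $\tPI$ is a formal $\tau$-function of $\PI$: the series $q$
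satisfies $\PI$, and $H=\frac12p^2-2q^3-tq$.
\item[(ii)] Both $\Psi_+$ and $\Psi_-$ satisfy the isomonodromy system
\begin{align*}
(L_{\rm I})&:~ \Bigl[\hbar^2\p_x^2-\frac{\hbar}{x-q}(\hbar\p_x-p)
-(4x^3+2tx+2H)\Bigr]\Psi=0,\\
(D_{\rm I})&:~ \Bigl[\hbar\p_t-\frac{1}{2(x-q)}(\hbar\p_x-p)\Bigr]\Psi=0.
\end{align*}
\end{itemize}
\end{mainthm}

Here is the idea. Write the PDE of the first stage as $L\Psi=0$. We write
down two operators $M,N$ which should annihilate $\Psi$, and let $E$ be the
difference of the two sides of $\PI$. The commutators $[L,M]$ and $[L,N]$ are
linear in $M,N,E$. Hence the lowest coefficients in $\hbar$ of the errors
$M\Psi/\Psi$ and $N\Psi/\Psi$ satisfy a first order linear system. That
system is regular at the ramification points, so it allows no pole there. The
lowest coefficient of $M\Psi/\Psi$ is then an elliptic function with a zero
and at most one simple pole. It vanishes, and the system makes the other two
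errors vanish with it.

We import only classical facts on elliptic functions and the general
properties (EO1), (EO2) of the recursion stated in \S\ref{sec:EO}. These are
also inputs of the original proof. No result of \cite{Iwa} is assumed.

The relation to earlier work is as follows.
\begin{enumerate}
\item The argument of \cite[\S4.2]{Iwa} uses ratios of determinants in
$\Psi_+$ and $\Psi_-$, an addition formula for $\theta$-functions, nonlinear
compatibility equations, the polynomiality of the Wronskian, and its
expansion to six orders in $x^{-1/2}$ beyond the leading one. We use none of
these, and need one subleading coefficient at infinity. We keep from that
argument the idea of comparing pole orders at the ramification points by
induction on the power of $\hbar$. Marchal--Orantin (\cite{MO}) and
Eynard--Garcia-Failde--Marchal--Orantin (\cite{EGMO}) extended the Wronskian
method to much more general curves.

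\item The PDE (Theorem \ref{thm:PDE}) and the relation between shifts of
$\nu$ and the $B$-cycle (Lemma \ref{lem:shift}) come from \cite{Iwa}; for the
latter see also \cite{BE,EM}. Eynard--Garcia-Failde (\cite{EG}) derived the
PDE from loop equations, and then compared the wave function with the
solution of a given isomonodromic system. Our proof of the PDE is their
loop equation method, specialized to this curve.

\item To apply an operator to a Baker--Akhiezer function and prove that the
result vanishes by counting poles is Krichever's method (\cite{Kri}).
Borot--Eynard (\cite{BE}) proposed to view the non-perturbative wave function
as a deformed Baker--Akhiezer function. The method does not apply to it as it
stands, because the coefficients of $\Psi$ have poles of growing order at the
ramification points. Our contribution is to remove this obstacle with the two
commutators.

\item Suleimanov (\cite{Sul}; see also \cite{ZZ}) observed that the
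isomonodromy systems of the Painlev\'e equations imply PDEs of the type
$L\Psi=0$. We prove a converse for the series at hand.

\item Alexandrov--Bychkov--Dunin-Barkowski--Kazarian--Shadrin (\cite{ABDKS})
proved KP integrability of the non-perturbative recursion in general. Other
equations for non-perturbative wave functions are studied by Guo--Zhang
(\cite{GZ}), who treat the Weierstrass curve at a zero of the partition
function, and by Hock--Shadrin (\cite{HS}). We do not use these results.
\end{enumerate}

The commutators are computed in \S\ref{sec:PI}, and the facts needed from
topological recursion are collected in \S\ref{sec:TR}. The Main Theorem is
proved in \S\ref{sec:main}, and \S\ref{sec:conclusion} lists two remaining
questions. The appendices contain formulas for elliptic functions and the
proof of the PDE.

\section{The first Painlev\'e equation and two commutation relations}
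\label{sec:PI}

This section is purely algebraic. Let $H$ be an {\em arbitrary} function, or
formal series, which does not depend on $x$. Write $D=\hbar\p_t$ and
$\dot f=\hbar\,\p f/\p t$, and set
\[
q=-\p_tH,\qquad p=\dot q,\qquad E=\dot p-6q^2-t .
\]
Thus $\PI$ is the equation $E=0$. We use three operators:
\begin{align*}
L&=\hbar^2\p_x^2-2\hbar D-(4x^3+2tx+2H),\\
M&=D^2-x-2q,\\
N&=\hbar\p_x-2(x-q)D-p .
\end{align*}
The pair $M,N$ is a standard scalar form of the Lax pair of $\PI$
(cf.\ \cite[Appendix C]{JM}).

\subsection{Commutation relations}

\begin{lem}\label{lem:comm}
For any $H$,
\begin{equation}\label{eq:comm}
\frac{1}{2\hbar}[L,M]=-N,\qquad
\frac{1}{2\hbar}[L,N]=-2DN-4(x-q)M-E .
\end{equation}
\end{lem}

\begin{proof}
The map $\delta=\frac{1}{2\hbar}[L,\,\cdot\,]$ is a derivation of the algebra
of operators, with
\[
\delta x=\hbar\p_x,\qquad \delta(\hbar\p_x)=6x^2+t,\qquad \delta D=x-q,\qquad
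\delta q=-p,\qquad \delta p=-\dot p .
\]
Hence $\delta M=(x-q)D+D(x-q)-\hbar\p_x+2p=-N$. Next,
\begin{align*}
\delta N&=6x^2+t-2(\hbar\p_x+p)D-2(x-q)^2+\dot p,\\
DN&=(\hbar\p_x+p)D-2(x-q)D^2-\dot p .
\end{align*}
Therefore
\[
\delta N+2DN+4(x-q)M=6x^2+t-\dot p-2(x-q)^2-4(x-q)(x+2q)=-E. \qedhere
\]
\end{proof}

\subsection{The Hamiltonian and the isomonodromy system}

\begin{lem}\label{lem:Lax}
Suppose that $E=0$ and that $L\Psi=M\Psi=N\Psi=0$ for some $\Psi\ne0$. Then
$\Psi$ satisfies $(L_{\rm I})$ and $(D_{\rm I})$, and
$H=\frac12p^2-2q^3-tq$.
\end{lem}

\begin{proof}
The equation $N\Psi=0$ is $(D_{\rm I})$. Using it to eliminate $D\Psi$ from
$L\Psi=0$ gives $(L_{\rm I})$. Put $K=2(x-q)D+p$. From $\hbar\p_x\Psi=K\Psi$
we get $(\hbar^2\p_x^2-2\hbar D)\Psi=K^2\Psi$, where
$K^2=4(x-q)^2D^2+2(x-q)\dot p+p^2$. The hypotheses now give
\[
4x^3+2tx+2H=4(x-q)^2(x+2q)+2(x-q)(6q^2+t)+p^2 .
\]
The right side equals $4x^3+2tx+p^2-4q^3-2tq$.
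\end{proof}

\section{Topological recursion for the Weierstrass family}
\label{sec:TR}

\subsection{The family of curves}

Let $(t,\nu)$ range over a small polydisc $U$ on which $u$ is holomorphic and
the curve \eqref{eq:curve} is smooth. Parametrize the curve by $x=\wp(z)$,
$y=\wp'(z)$, with period lattice $\Lambda=\bZ\omega_A+\bZ\omega_B$. The set
of ramification points is $\cR=\frac12\Lambda\setminus\Lambda$. In the
notation of Appendix \ref{app:ell}, put
\[
\tau=\frac{\omega_B}{\omega_A},\qquad c=\frac{\eta_A}{\omega_A},\qquad
P(z)=cz-\zeta(z),\qquad \phi=\frac{1}{2\pi i}\oint_By\,dx .
\]

{\em Derivatives in $t$ and $\nu$ are always taken at fixed $x$.} They
commute with $\p_x=y^{-1}\p_z$, and all three commute with the maps
$z\mapsto\pm z+\omega$ $(\omega\in\Lambda)$, which preserve $x$. They send
meromorphic functions of $(z,t,\nu)$ to meromorphic functions, and create no
new poles outside $\frac12\Lambda$. Near $z=0$ we use the coordinate
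$\xi=x^{-1/2}=-z+\cdots$. The symbol $O(\xi^j)$ denotes $\xi^j$ times a
holomorphic function, or a series in $\hbar$ with such coefficients. These
estimates are preserved by $\p_t$ and $\p_\nu$.

The forms $\p_t(y\,dx)=(x+\frac12\p_tu)\,dz$ and
$\p_\nu(y\,dx)=\frac12\p_\nu u\,dz$ have $A$-periods $0$ and $2\pi i$. Hence
$\p_tu=2c$, $\p_\nu u=4\pi i/\omega_A$, and
\begin{equation}\label{eq:var01}
\p_t(y\,dx)=(\wp(z)+c)\,dz,\qquad
\p_\nu(y\,dx)=\frac{2\pi i}{\omega_A}dz,\qquad
\p_t\phi=\frac1{\omega_A},\qquad \p_\nu\phi=\tau .
\end{equation}

\subsection{Correlators, free energies and their derivatives}
\label{sec:EO}

The recursion starts from $W_{0,1}=y\,dx$ and
$W_{0,2}=(\wp(z_1-z_2)+c)\,dz_1dz_2$. For $J=\{z_1,\dots,z_n\}$ and
$2g+n\ge2$ it reads
\begin{align}
W_{g,n+1}(z_0,J)&=\sum_{r\in\cR/\Lambda}\Res_{z=r}
\frac{\int_{2r-z}^{z}W_{0,2}(z_0,\cdot)}{4\,y(z)\,dx(z)}\,G_{g,n}(z,J),
\label{eq:TR}\\
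G_{g,n}(z,J)&=W_{g-1,n+2}(z,-z,J)
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=J}}
W_{g_1,|I|+1}(z,I)\,W_{g_2,|I'|+1}(-z,I'). \notag
\end{align}
The prime omits the two terms containing $W_{0,1}$, and terms of negative
genus are zero. With $\Delta$ the discriminant of the curve, the free
energies are
\[
F_0=\frac{tu}{5}+\pi i\nu\phi,\qquad
F_1=-\frac{\log(\omega_A^6\Delta)}{12},\qquad
F_g=\frac{1}{2-2g}\sum_{r}\Res_{z=r}W_{g,1}(z)\int^zy\,dx\quad(g\ge2).
\]
We put $W_{g,0}=F_g$ and $F=\log Z$. The following two properties are part of
the general theory of \cite{EO}.

\begin{itemize}
\item[(EO1)] For $n\ge1$ and $2g-2+n\ge1$, the form $W_{g,n}$ is symmetric,
meromorphic on $(\bC/\Lambda)^n$, and holomorphic in $(t,\nu)$. In each
variable it has poles only on $\cR$, has zero $A$-period, and changes sign
under pull-back by $z\mapsto-z$. In particular it has no residues.

\item[(EO2)] ({\em Variational formula}, \cite[Theorem 5.1]{EO}; see also
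\cite[\S3.1]{EG}.) For $g,n\ge0$ with $2g+n\ge2$, in the sign convention
\eqref{eq:TR},
\[
\p_tW_{g,n}(J)=\frac{W_{g,n+1}(z,J)}{dz}\bigg|_{z=0},\qquad
\p_\nu W_{g,n}(J)=\oint_{z\in B}W_{g,n+1}(z,J).
\]
\end{itemize}
The hypothesis of the variational formula is that these equalities hold for
$(g,n)=(0,1)$, which is \eqref{eq:var01}.

We treat $F_0$ directly. Giving $x,y,t,u$ the weights $2,3,4,6$ gives
$\nu$ and $\phi$ the weight $5$. So $4t\p_t+5\nu\p_\nu$ multiplies $u$ by $6$
and $\phi$ by $5$. Together with $\p_\nu u=4\pi i\,\p_t\phi$, this yields
\begin{equation}\label{eq:F0}
\p_tF_0=\frac u2,\qquad \p_\nu F_0=2\pi i\phi=\oint_BW_{0,1}.
\end{equation}

\subsection{The WKB series and its PDE}\label{sec:WKB}

Let $F_{g,0}=F_g$, let $F_{0,1}(z)$ be the odd primitive of $y\,dx$ on $\bC$,
and put
\[
F_{0,2}=\log\frac{\sigma(z_1)\sigma(z_2)}{\sigma(z_1+z_2)}+cz_1z_2,\qquad
F_{g,n}=\int_0^{z_1}\!\cdots\!\int_0^{z_n}W_{g,n}
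\quad(n\ge1,~2g-2+n\ge1).
\]
By \eqref{eq:addition}, $d_1d_2F_{0,2}=W_{0,2}-dx_1dx_2/(x_1-x_2)^2$, where
$x_j=\wp(z_j)$. The precise meaning of \eqref{eq:Z-psi} is
\[
\psi_\pm=\exp\sum_{m\ge-1}(\pm\hbar)^mS_m(z),\qquad
S_m(z)=\sum_{\substack{2g-2+n=m\\ g\ge0,\ n\ge1}}\frac{F_{g,n}(z,\dots,z)}{n!}.
\]
We write $\psi=\psi_+$, $S=\log\psi$ and $S_>=\sum_{m\ge1}\hbar^mS_m$. By
(EO1), the coefficients of $S_>$ are meromorphic on $\bC$, have poles only on
$\cR$, have period $\omega_A$, and vanish at $z=0$.

Taking odd primitives in \eqref{eq:var01}, and using \eqref{eq:addition}, we
find
\begin{equation}\label{eq:low}
\p_tS_{-1}=P(z),\qquad \p_\nu S_{-1}=\frac{2\pi iz}{\omega_A},\qquad
e^{2S_0}=-\frac{1}{y\,\tilde\sigma(z)^2},
\end{equation}
where $\tilde\sigma(z)=e^{-cz^2/2}\sigma(z)$. Since
$y=2\xi^{-3}+\frac t2\xi+O(\xi^3)$, near $z=0$ we have
\begin{equation}\label{eq:S-infty}
\hbar S=\tfrac45\xi^{-5}+t\xi^{-1}+\tfrac\hbar2\log(-\xi/2)+O(\xi).
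\end{equation}
As $z_j\to0$ with the other variables generic,
$F_{0,2}=\log(-\xi_j)+O(\xi_j)$, while $F_{g,n}=O(\xi_j)$ if $2g+n\ge3$.
Consequently
\begin{equation}\label{eq:vanish}
\p_tF_{g,n},\ \ \p_\nu F_{g,n},\ \ \p_{x_i}F_{g,n}\ \text{ vanish at }z_j=0
\qquad(2g+n\ge2,~1\le i,j\le n).
\end{equation}

\begin{thm}\label{thm:PDE}
The product $Z\psi$ satisfies
\begin{equation}\label{eq:PDE}
\bigl[\hbar^2\p_x^2-2\hbar^2\p_t-(4x^3+2tx)\bigr](Z\psi)=0 .
\end{equation}
\end{thm}

We prove this in Appendix \ref{app:PDE}.

\subsection{Shifts of $\nu$}

A shift of $\nu$ by $k\hbar$ is defined by Taylor expansion in the exponent.

\begin{lem}\label{lem:shift}
For $k\in\bZ$ and $m\ge1$, the function $S_m(z+k\omega_B)$ is a polynomial in
$k$. Moreover,
\begin{align*}
(F+S)\big|_{\nu\to\nu+k\hbar}&=F+\frac{S_{-1}}{\hbar}+S_0
+2\pi ik\Bigl(\frac\phi\hbar+\frac z{\omega_A}\Bigr)+\pi ik^2\tau
+S_>(z+k\omega_B),\\
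F\big|_{\nu\to\nu+k\hbar}&=F+2\pi ik\,\frac\phi\hbar+\pi ik^2\tau
+S_>(k\omega_B).
\end{align*}
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{eq:Taylor}
(F+S)\big|_{\nu\to\nu+k\hbar}=\sum_{g,n,\ell\ge0}
\frac{\hbar^{2g-2+n+\ell}\,k^\ell}{n!\,\ell!}\,\p_\nu^\ell F_{g,n}(z,\dots,z).
\end{equation}
If $n+\ell\ge1$ and $2g-2+n+\ell\ge1$, then (EO2), \eqref{eq:var01} and
\eqref{eq:F0} give
\[
\p_\nu^\ell F_{g,n}(z,\dots,z)
=\Bigl(\int_0^z\Bigr)^{n}\Bigl(\oint_B\Bigr)^{\ell}W_{g,n+\ell}.
\]
No integration constants appear, by \eqref{eq:low} and \eqref{eq:vanish}. In
each variable $\int_0^{z+k\omega_B}=\int_0^z+k\oint_B$. This proves the
polynomiality, and by the binomial theorem the terms just considered add up
to $S_>(z+k\omega_B)$.

The terms with $n=\ell=0$ give $F$. The remaining five have $g=0$ and
$1\le n+\ell\le2$. They are
\[
\hbar^{-1}S_{-1}+S_0+k\hbar^{-1}\p_\nu F_0+k\,\p_\nu S_{-1}
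+\tfrac12k^2\p_\nu^2F_0,
\]
and \eqref{eq:var01}--\eqref{eq:low} evaluate them. For the second formula,
keep only the terms of \eqref{eq:Taylor} with $n=0$.
\end{proof}

\section{Main result: the $\tau$-function and the isomonodromy system}
\label{sec:main}

\subsection{Statement of the result}

Put $v=(\phi+\rho)/\hbar$, $\psi_0=\exp(S_{-1}/\hbar+S_0)$, and
\begin{equation}\label{eq:Theta}
\Theta(z,v)=\sum_{k\in\bZ}\exp\Bigl(2\pi ik\Bigl(v+\frac z{\omega_A}\Bigr)
+\pi ik^2\tau+S_>(z+k\omega_B)\Bigr).
\end{equation}
By Lemma \ref{lem:shift}, the series \eqref{eq:tau} and \eqref{eq:Psi} are
\begin{equation}\label{eq:BA}
\tPI=Z\,\Theta(0,v),\qquad
\Psi:=\Psi_+=\psi_0\,\frac{\Theta(z,v)}{\Theta(0,v)} .
\end{equation}
The lemma also shows that each coefficient of $\Theta$ in $\hbar$ is a
$\theta$-series with a polynomial in $k$ inserted. So it converges locally
uniformly, and it is meromorphic with poles only at $z\in\cR$. The leading
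coefficient is $\theta(v+z/\omega_A)$.

Following \cite{BE,EM} and \cite[\S4.1]{Iwa}, we give these series their
formal meaning by treating $v$ as an independent variable. Let $\bK$ be the
field of meromorphic functions of $(z,v,t,\nu)\in\bC^2\times U$. For
$f\in\bK[[\hbar]]$, let $f_m$ be the coefficient of $\hbar^m$. Since
$\p_t\phi=1/\omega_A$, the total derivative $\hbar\p_t$ acts on
$\bK[[\hbar]]$ as
\begin{equation}\label{eq:D}
D=\omega_A^{-1}\p_v+\hbar\,\p_t\big|_{x,v}.
\end{equation}

We have $H=\hbar^2\p_tF+\hbar D\log\Theta(0,v)$. Its leading coefficient
$u/2$ does not depend on $v$, so $q=-\hbar^{-1}DH$ contains no negative power
of $\hbar$. Thus $H,q,p,E$ lie in $\bK[[\hbar]]$. Their coefficients are
independent of $z$, and holomorphic where $\theta(v)\ne0$. Let $L,M,N$ be the
operators of \S\ref{sec:PI} for this $H$.

\begin{thm}\label{thm:key}
We have $L\Psi=M\Psi=N\Psi=0$ and $E=0$.
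\end{thm}

\subsection{Proof of the result}

\subsubsection{Three properties of $\Psi$}

By \eqref{eq:low} and \eqref{eq:BA}, the logarithmic derivatives
$Y=\hbar\p_x\Psi/\Psi$ and $T=D\Psi/\Psi$ lie in $\bK[[\hbar]]$. Their
coefficients have poles only where $z\in\frac12\Lambda$ or
$\theta(v)\,\theta(v+z/\omega_A)=0$, and
\begin{equation}\label{eq:Y0T0}
Y_0=y,\qquad
T_0=P(z)+\omega_A^{-1}\p_v\log\frac{\theta(v+z/\omega_A)}{\theta(v)} .
\end{equation}

\begin{prop}\label{prop:Psi}~
\begin{itemize}
\item[(i)] $L\Psi=0$.
\item[(ii)] The coefficients of $Y$ and $T$ are $\Lambda$-periodic in $z$.
\item[(iii)] $T=\xi^{-1}+q\,\xi+O(\xi^2)$ near $z=0$, wherever
$\theta(v)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The operator in \eqref{eq:PDE} does not involve $\nu$. So it annihilates
each term of the sum in \eqref{eq:Psi}, and hence $\tPI\Psi$. Conjugating it
by $\tPI$ gives $L$.

(ii) The series \eqref{eq:Theta} has period $\omega_A$ in $z$, and relabeling
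$k$ gives
\[
\Theta(z+\omega_B,v)=e^{-2\pi i(v+z/\omega_A)-\pi i\tau}\,\Theta(z,v).
\]
Under the two translations $S_{-1}$ increases by $2\pi i\nu$ and
$2\pi i\phi$. By \eqref{eq:low} and \eqref{eq:sigma}, they therefore multiply
$\Psi$, up to sign, by $e^{2\pi i\nu/\hbar}$ and
$e^{2\pi i(\phi/\hbar-v)}=e^{-2\pi i\rho/\hbar}$. Both factors are
annihilated by $\p_x$ and $D$.

(iii) Since $\Theta(z,v)/\Theta(0,v)=1+O(\xi)$ and $S_>=O(\xi)$, formula
\eqref{eq:S-infty} gives
\[
\hbar\log\Psi=\tfrac45\xi^{-5}+t\xi^{-1}+\tfrac\hbar2\log(-\xi/2)
+\kappa\,\xi+O(\xi^2)
\]
for a series $\kappa$ independent of $z$. As $\p_x=-\frac12\xi^3\p_\xi$,
\[
Y=2\xi^{-3}+\tfrac t2\xi-\tfrac\hbar4\xi^2-\tfrac\kappa2\xi^3+O(\xi^4),\qquad
T=\xi^{-1}+\hbar^{-1}(D\kappa)\,\xi+O(\xi^2).
\]
By (i), $Y^2+\hbar\p_xY-2\hbar T=4x^3+2tx+2H$. The coefficient of $\xi^0$ in
this equation reads $-2\kappa=2H$. Hence $\hbar^{-1}D\kappa=q$.
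\end{proof}

\subsubsection{Vanishing of the errors}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Consider the elements of $\bK[[\hbar]]$
\[
a=\frac{M\Psi}{\Psi}=DT+T^2-x-2q,\qquad
b=\frac{N\Psi}{\Psi}=Y-2(x-q)T-p .
\]
By Proposition \ref{prop:Psi}, the coefficients of $a$ are elliptic functions
of $z$, and $a=O(\xi)$ at $z=0$.

Since $L\Psi=0$, for every $f\in\bK[[\hbar]]$ we have
\[
\frac{1}{2\hbar}L(f\Psi)=(\mathcal Lf)\,\Psi,\qquad
\mathcal L=Y\p_x+\frac\hbar2\p_x^2-D=\p_z-\omega_A^{-1}\p_v+O(\hbar).
\]
Applying \eqref{eq:comm} to $\Psi$ therefore gives
\begin{equation}\label{eq:system}
\mathcal La=-b,\qquad \mathcal Lb=-2(Db+Tb)-4(x-q)a-E .
\end{equation}
Let $m\ge0$, and assume that $a,b,E$ are divisible by $\hbar^m$; for $m=0$
this is no condition. We show that $a_m=b_m=E_m=0$. The coefficient of
$\hbar^m$ in \eqref{eq:system} is
\begin{equation}\label{eq:leading}
\begin{aligned}
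\p_za_m&=\omega_A^{-1}\p_va_m-b_m,\\
\p_zb_m&=-\omega_A^{-1}\p_vb_m-2T_0b_m-4(x-q_0)a_m-E_m .
\end{aligned}
\end{equation}
Fix $(t,\nu)$. Let $v$ vary outside the discrete set on which
$\theta(v+z/\omega_A)$ vanishes for some $z\in\frac12\Lambda$. We locate the
poles of $a_m$ in $z$.

{\em At a point $r\in\cR$.} Expand $a_m$ and $b_m$ in powers of $z-r$, with
coefficients depending on $v$. Suppose that the larger of their two pole
orders is $d\ge1$. Then one of the left sides of \eqref{eq:leading} has a
pole of order $d+1$. On the right sides, $T_0,x,q_0,E_m$ are holomorphic at
$r$, and $\p_v$ does not raise the order because $r$ is independent of $v$.
So these sides have order at most $d$, a contradiction. Hence $a_m$ is
holomorphic at $r$.

{\em Outside $\frac12\Lambda$.} Here the logarithmic derivatives of $\psi_0$
and the coefficients of $\Psi/\psi_0$ are holomorphic. So are the
coefficients of $M\Psi/\psi_0=a\,\Theta(z,v)/\Theta(0,v)$. The coefficient of
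$\hbar^m$ is $a_m\,\theta(v+z/\omega_A)/\theta(v)$, and
$\theta(v+z/\omega_A)$ has one zero modulo $\Lambda$, which is simple. Hence
$a_m$ has at most one simple pole modulo $\Lambda$ in this region.

{\em At $z=0$.} We have seen that $a_m$ vanishes here.

An elliptic function with at most one simple pole is constant, so $a_m=0$.
This holds for all the values of $v$ considered, hence identically. The first
equation in \eqref{eq:leading} now gives $b_m=0$, and the second gives
$E_m=0$. By induction, $a=b=E=0$.
\end{proof}

\subsubsection{End of the proof of the Main Theorem}

Theorem \ref{thm:key} and Lemma \ref{lem:Lax} give (i), and also (ii) for
$\Psi_+$. We have $S_m(-z)=(-1)^mS_m(z)$ for $m\ne0$, and $e^{2S_0}$ is odd.
So $\psi_-(z)$ equals $\psi_+(-z)$ up to a numerical factor, and the same is
true of $\Psi_-(z)$ and $\Psi_+(-z)$. The system $(L_{\rm I})$--$(D_{\rm I})$
is invariant under $z\mapsto-z$, which gives (ii) for $\Psi_-$. \qed

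\section{Conclusion and open problems}\label{sec:conclusion}

Topological recursion enters the last step only through the form
\eqref{eq:BA} of $\Psi$ and Proposition \ref{prop:Psi}. From these, one
induction gives $\PI$ and its isomonodromy system together. Two questions are
not treated here.

\begin{enumerate}
\item For a curve of higher genus, Riemann--Roch should replace the fact we
used about elliptic functions. Are there analogues of \eqref{eq:comm} which
shorten the proofs in \cite{MO,EGMO} in the same way?

\item The Main Theorem concerns formal series. Our argument says nothing
about the conjectures on Borel summability and connection formulas in
\cite[\S5]{Iwa}, on which the computation of Stokes multipliers there is
based.
\end{enumerate}

\appendix

\section{Formulas for Weierstrass functions and the $\theta$-function}
\label{app:ell}

The facts below are classical (\cite[Chapters XX, XXI]{WW}). Let
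$\wp=-\zeta'$, $\zeta=\sigma'/\sigma$ and $\sigma=z+O(z^5)$ be the
Weierstrass functions with $g_2=-2t$ and $g_3=-u$. For $*\in\{A,B\}$ put
$\omega_*=\oint_*dx/y$ and $\eta_*=-\oint_*x\,dx/y$. Then
$\operatorname{Im}\tau>0$, and
\[
\eta_A\omega_B-\eta_B\omega_A=2\pi i,\qquad
\sigma(z+\omega_*)=-e^{\eta_*(z+\omega_*/2)}\sigma(z).
\]
It follows that $\tilde\sigma=e^{-cz^2/2}\sigma$ satisfies
$\tilde\sigma'/\tilde\sigma=-P$ and
\begin{equation}\label{eq:sigma}
\tilde\sigma(z+\omega_A)=-\tilde\sigma(z),\qquad
\tilde\sigma(z+\omega_B)=-e^{-2\pi iz/\omega_A-\pi i\tau}\,\tilde\sigma(z).
\end{equation}
In particular, $dP=(\wp+c)\,dz$ has $A$-period $0$ and $B$-period
$2\pi i/\omega_A$. We also use
\begin{equation}\label{eq:addition}
\wp'(z)=-\frac{\sigma(2z)}{\sigma(z)^4},\qquad
\wp(z_1-z_2)-\wp(z_1+z_2)=\frac{\wp'(z_1)\,\wp'(z_2)}{(\wp(z_1)-\wp(z_2))^2}.
\end{equation}
The entire function $\theta(v)=\sum_{k\in\bZ}e^{2\pi ikv+\pi ik^2\tau}$
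vanishes exactly on $\frac{1+\tau}2+\bZ+\tau\bZ$, and its zeros are simple.

\section{Proof of Theorem \ref{thm:PDE}}\label{app:PDE}

Put $w_{g,n}=\p_{x_1}\cdots\p_{x_n}F_{g,n}$ and $dx_J=dx_1\cdots dx_n$. Thus
$w_{g,0}=F_g$, $w_{0,1}=y$ and
$w_{0,2}=(\wp(z_1+z_2)+c)/(y(z_1)y(z_2))$. By (EO1) and \eqref{eq:addition},
for all $g,n\ge0$,
\begin{equation}\label{eq:Ww}
\frac{W_{g,n+1}(-z,J)}{dx\,dx_J}=-w_{g,n+1}(z,J),\qquad
\frac{W_{g,n+1}(z,J)}{dx\,dx_J}=w_{g,n+1}(z,J)
+\frac{\delta_{g,0}\,\delta_{n,1}}{(x-x_1)^2}.
\end{equation}
Below, $J_j=J\setminus\{z_j\}$, and an unmarked sum runs over {\em all}
$g_1+g_2=g$ and $I\sqcup I'=J$.

\begin{lem}[Loop equation, cf.\ {\cite[\S3]{EG}}]
For $2g+n\ge2$,
\begin{multline}\label{eq:loop}
w_{g-1,n+2}(z,z,J)+\sum w_{g_1,|I|+1}(z,I)\,w_{g_2,|I'|+1}(z,I')\\
+\sum_{j=1}^n\p_{x_j}\frac{w_{g,n}(z,J_j)-w_{g,n}(J)}{x-x_j}
=2\,\p_tw_{g,n}(J).
\end{multline}
\end{lem}

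\begin{proof}
Fix a generic $J$, and call the left side $C(z)$. It is an elliptic function
whose poles lie among $\cR$, $\pm z_j$ and $0$. Put
$\Omega=G_{g,n}/(2y\,dx)$. This form changes sign under $z\mapsto-z$, since
$G_{g,n}$ is invariant. By \eqref{eq:Ww} and $dx=y\,dz$,
\begin{equation}\label{eq:C}
C(z)=\frac{2\,\bigl(W_{g,n+1}(z,J)-\Omega(z)\bigr)}{dz\,dx_J}
-\sum_{j=1}^n\p_{x_j}\frac{w_{g,n}(J)}{x-x_j}.
\end{equation}
In particular $C$ is even.

The integral in \eqref{eq:TR} is $(P(z_0-2r+z)-P(z_0-z))\,dz_0$. Its two
terms contribute equally, as the substitution $z\mapsto2r-z$ shows. So
\[
W_{g,n+1}(z_0,J)=-dz_0\sum_r\Res_{z=r}P(z_0-z)\,\Omega(z).
\]
Since $-P(z_0-z)-1/(z_0-z)$ is holomorphic near $z_0=z$, the forms
$W_{g,n+1}(\cdot,J)$ and $\Omega$ have the same principal part at each $r$.
By \eqref{eq:C}, $C$ is holomorphic on $\cR$. It is holomorphic at $z_j$ by
its definition, and hence at $-z_j$ by evenness.

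As $z\to0$, we have $1/(x-x_j)\to0$, and every factor $w$ in \eqref{eq:loop}
which involves $z$ tends to zero, except $w_{0,1}=y$. Only the term
$2y\,w_{g,n+1}(z,J)=2W_{g,n+1}(z,J)/(dz\,dx_J)$ survives. By (EO2) it tends
to $2\p_tw_{g,n}(J)$. Thus $C$ has no poles, and it equals this constant.
\end{proof}

Integration of \eqref{eq:loop} in the variables $J$ gives
\begin{multline}\label{eq:loopF}
\p_x\p_{x'}F_{g-1,n+2}(z,z',J)\big|_{z'=z}
+\sum\p_xF_{g_1,|I|+1}(z,I)\,\p_xF_{g_2,|I'|+1}(z,I')\\
+\sum_{j=1}^n\frac{\p_xF_{g,n}(z,J_j)-\p_{x_j}F_{g,n}(J)}{x-x_j}
=2\,\p_tF_{g,n}(J).
\end{multline}
Indeed, $\p_{x_1}\cdots\p_{x_n}$ turns \eqref{eq:loopF} into \eqref{eq:loop}.
Every term of \eqref{eq:loopF} vanishes as any one $z_i$ tends to $0$, by
\eqref{eq:vanish} and $1/(x-x_i)\to0$. So the derivatives can be removed one
at a time.

Now let all $z_j$ tend to $z$. The third term of \eqref{eq:loopF} becomes
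$n\,\p_{x_1}^2F_{g,n}$, evaluated on the diagonal. By symmetry, on the
diagonal,
\[
\p_x\bigl[F_{g,n}(z,\dots,z)\bigr]=n\,\p_{x_1}F_{g,n},\qquad
\p_x^2\bigl[F_{g,n}(z,\dots,z)\bigr]
=n\,\p_{x_1}^2F_{g,n}+n(n-1)\,\p_{x_1}\p_{x_2}F_{g,n}.
\]
Divide \eqref{eq:loopF} by $n!$ and sum over $2g+n=m$, for a fixed $m\ge2$.
The second term gives the coefficient of $\hbar^m$ in $(\hbar\p_xS)^2$, and
the first and third together give that in $\hbar^2\p_x^2S$. We obtain the
coefficient of $\hbar^m$ in
\begin{equation}\label{eq:Riccati}
(\hbar\p_xS)^2+\hbar^2\p_x^2S=2\hbar^2\p_t(F+S)+4x^3+2tx .
\end{equation}
The coefficients of $\hbar^0$ and $\hbar^1$ in \eqref{eq:Riccati} are
\[
y^2=2\p_tF_0+4x^3+2tx,\qquad 2\p_zS_0+\p_xy=2\p_tS_{-1}.
\]
The first holds by \eqref{eq:F0}. In the second, both sides equal $2P(z)$ by
\eqref{eq:low}. Hence \eqref{eq:Riccati} holds to all orders, and it is
\eqref{eq:PDE} for $Z\psi=e^{F+S}$. \qed

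\begin{thebibliography}{99}

\bibitem{ABDKS}
A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin,
KP integrability of non-perturbative differentials, arXiv:2412.18592.

\bibitem{BLMST}
G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini,
On Painlev\'e/gauge theory correspondence,
{\it Lett. Math. Phys.}, {\bf 107} (2017), 2359--2413; arXiv:1612.06235.

\bibitem{BE}
G. Borot and B. Eynard,
Geometry of spectral curves and all order dispersive integrable system,
{\it SIGMA}, {\bf 8} (2012), 100; arXiv:1110.4936.

\bibitem{EG}
B. Eynard and E. Garcia-Failde,
From topological recursion to wave functions and PDEs quantizing
hyperelliptic curves,
{\it Forum Math. Sigma}, {\bf 11} (2023), e99; arXiv:1911.07795.

\bibitem{EGMO}
B. Eynard, E. Garcia-Failde, O. Marchal and N. Orantin,
Quantization of classical spectral curves via topological recursion,
{\it Comm. Math. Phys.}, {\bf 405} (2024), 116; arXiv:2106.04339.

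\bibitem{EM}
B. Eynard and M. Mari\~no,
A holomorphic and background independent partition function for matrix
models and topological strings,
{\it J. Geom. Phys.}, {\bf 61} (2011), 1181--1202; arXiv:0810.4273.

\bibitem{EO}
B. Eynard and N. Orantin,
Invariants of algebraic curves and topological expansion,
{\it Comm. Number Theory Phys.}, {\bf 1} (2007), 347--452;
arXiv:math-ph/0702045.

\bibitem{GIL}
O. Gamayun, N. Iorgov and O. Lisovyy,
Conformal field theory of Painlev\'e VI,
{\it JHEP}, {\bf 10} (2012), 038; arXiv:1207.0787.

\bibitem{GZ}
S. Guo and Q. Zhang, Canonical quantum curve I, arXiv:2611.00997.

\bibitem{HS}
A. Hock and S. Shadrin,
Colored Jones polynomial of figure eight knot and non-perturbative
topological recursion, arXiv:2611.34110.

\bibitem{IILZ}
N. Iorgov, K. Iwaki, O. Lisovyy and Yu. Zhuravlov,
Many-faced Painlev\'e I: irregular conformal blocks, topological recursion,
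and holomorphic anomaly approaches, arXiv:2505.16803.

\bibitem{Iwa}
K. Iwaki,
2-parameter $\tau$-function for the first Painlev\'e equation: topological
recursion and direct monodromy problem via exact WKB analysis,
{\it Comm. Math. Phys.}, {\bf 377} (2020), 1047--1098; arXiv:1902.06439.

\bibitem{Iwa2}
K. Iwaki,
Les Houches lectures on exact WKB analysis and Painlev\'e equations,
arXiv:2512.17599.

\bibitem{IT}
K. Iwaki and N. Tamarin,
Resurgence and modularity in the first Painlev\'e equation, arXiv:2610.38584.

\bibitem{JM}
M. Jimbo and T. Miwa,
Monodromy preserving deformation of linear ordinary differential equations
with rational coefficients. II, {\it Physica D}, {\bf 2} (1981), 407--448.

\bibitem{Kri}
I. M. Krichever,
Methods of algebraic geometry in the theory of non-linear equations,
{\it Russian Math. Surveys}, {\bf 32}:6 (1977), 185--213.

\bibitem{MO}
O. Marchal and N. Orantin,
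Quantization of hyper-elliptic curves from isomonodromic systems and
topological recursion,
{\it J. Geom. Phys.}, {\bf 171} (2022), 104407; arXiv:1911.07739.

\bibitem{Sul}
B. I. Suleimanov,
The Hamilton property of Painlev\'e equations and the method of isomonodromic
deformations, {\it Differential Equations}, {\bf 30} (1994), 726--732.

\bibitem{WW}
E. T. Whittaker and G. N. Watson,
A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927.

\bibitem{ZZ}
A. Zabrodin and A. Zotov,
Quantum Painlev\'e--Calogero correspondence,
{\it J. Math. Phys.}, {\bf 53} (2012), 073507; arXiv:1107.5672.

\end{thebibliography}
\end{document}
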